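\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf A Short Proof of Convergence for Discrete Ricci Flows
in Hyperbolic Background Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ge and Xu proved that their discrete Ricci flow of hyperbolic circle packing
metrics, with any area element, converges exactly when a zero curvature metric
exists, that the convergence is exponential, and that it takes place whenever
the initial curvatures are nonpositive. We derive all of this directly from
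the hyperbolic cosine law. In the coordinates $w_i=\ln\sinh r_i$, one formula
for the inner angles shows that a solution cannot leave an exponentially
shrinking cube centered at the zero curvature metric. This gives long time
existence, convergence, the rate and the uniqueness of the limit in one step.
No potential function, curvature evolution equation or linearization of the
flow is used, and the area element only has to be continuous.
\end{abstract}

\section{Introduction}

Let $X$ be a closed surface, let $T=\{V,E,F\}$ be a triangulation of $X$ with
vertices $1,\dots,N$, and fix a weight $\Phi:E\to[0,\pi/2]$. A circle packing
metric is a vector of radii $r\in\R^N_{>0}$. In hyperbolic background geometry
it gives the edge $ij$ the length $l_{ij}>0$ defined by
\begin{equation}\label{length}
\cosh l_{ij}=\cosh r_i\cosh r_j+\sinh r_i\sinh r_j\cos\Phi_{ij}.
\end{equation}
Since $\max(r_i,r_j)<l_{ij}\le r_i+r_j$, every face satisfies
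$l_{jk}\le r_j+r_k<l_{ij}+l_{ik}$ and is realized by a nondegenerate
hyperbolic triangle. Its inner angle $\theta_i^{jk}\in(0,\pi)$ at $i$ depends
smoothly on $r$, and so does the combinatorial Gauss curvature
\begin{equation}\label{curvature}
K_i=2\pi-\sum_{\{i,j,k\}\in F}\theta_i^{jk}.
\end{equation}
We call $r$ a zero curvature metric if $K_i(r)=0$ for all $i$.

Thurston \cite{T} showed that there is at most one such metric and determined
when it exists. Chow and Luo \cite{CL} proved that, when it exists, the flow
$dr_i/dt=-K_i\sinh r_i$ converges to it exponentially fast. Ge and Xu
\cite{GX} divided $K_i$ by an area element and proved that the resulting flow
converges if and only if there is a zero curvature metric, again at an
exponential rate. They also showed that nonpositive initial curvature is
enough for convergence (see Theorems 3.3, 4.4 and 5.3 of \cite{GX}).

The proof in \cite{GX} is variational. It takes from earlier papers the
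symmetry and positive definiteness of the matrix
$(\partial K_i/\partial u_j)$, where $u_i=\ln\tanh(r_i/2)$, and the growth at
infinity of the potential $\int\sum K_i\,du_i$. The potential bounds the radii
from below, an angle estimate bounds them from above, a subsequence is shown
to converge, and linearization gives the full limit and the rate. The case of
nonpositive curvature requires, in addition, an evolution equation for the
curvature and a maximum principle for it. For their own flow, Chow and Luo
obtain the rate from such a maximum principle once the solution is known to
stay in a compact set \cite[Proposition 3.7]{CL}.

We replace these steps by a single barrier argument. It needs two facts: $K_i$
does not increase when another radius grows, and $K_i$ increases when all the
numbers $\sinh r_j$ are scaled up by a common factor. Unlike a translation of
$u\in\R^N_{<0}$, this scaling is defined for every positive factor, so any
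initial metric lies between two rescalings of the zero curvature metric. Both
facts can be read off from the angle formula of Lemma \ref{angle}. The only
results we use without proof are the cosine law and the existence and
continuation theorems for ordinary differential equations.

Comparison arguments are classical in circle packing. The first of the two
facts is due to Thurston \cite[Lemma 13.7.3]{T}. The second is a variant of
the inequality $\sum_j\partial K_i/\partial u_j>0$ in \cite[\S3.5]{CL}, and is
close to He's maximum principle for ratios of hyperbolic radii
\cite[Lemma 2.2]{H}. The closest parabolic argument that we know is that of
Ge, Hua and Zhou \cite{GHZ}, who apply a maximum principle to the difference
of two solutions of the Chow--Luo flow, in the coordinates $u$, to prove
uniqueness on infinite triangulations. See also \cite{GL} for comparison
estimates along that flow. The principle that two such monotonicity properties
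give contraction in the maximum norm is familiar from degenerate elliptic
difference schemes \cite{O}. For nonpositive curvature we use Perron's method,
which was applied to circle packings in \cite{BS,B} and recently to spherical
patterns in \cite{LHQS}. Our contribution is the combination of Lemma
\ref{angle} with the coordinates $\ln\sinh r_i$, which lets these ideas prove
the whole theorem in about two pages.

Section \ref{sec-def} recalls the flows and rewrites them in these
coordinates. Section \ref{sec-conv} proves the angle formula and the
convergence theorem. Section \ref{sec-neg} treats nonpositive initial
curvature, and Section \ref{sec-area} states the resulting criterion and
discusses the hypothesis on the area element.

\section{Discrete curvatures and Ricci flows}\label{sec-def}

General area elements cost no extra work, so we allow them from the start.

\begin{definition}[\cite{GX}]
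An area element is a family of continuous functions
$A_i:\R^N_{>0}\to(0,+\infty)$, $i\in V$. The $A$-curvature is $R_i=K_i/A_i$,
and the $A$-flow is $du_i/dt=-R_i$, that is,
\begin{equation}\label{flow-r}
\frac{dr_i}{dt}=-\frac{K_i\sinh r_i}{A_i}.
\end{equation}
A solution converges if it exists for all $t\ge0$ and has a limit in
$\R^N_{>0}$ as $t\to+\infty$.
\end{definition}

The choice $A_i=1$ gives the Chow--Luo flow. The principal flow of \cite{GX},
\begin{equation}\label{flow-g}
\frac{dg_i}{dt}=-\frac{K_i}{4\pi\sinh^2(r_i/2)}\,g_i,
\qquad g_i=\sinh^2\frac{r_i}{2},
\end{equation}
is the case $A_i=2\pi\sinh^2r_i$, because $dg_i=\frac12\sinh r_i\,dr_i$.

From now on we identify a metric $r$ with the point $w$ given by
$w_i=\ln\sinh r_i$. This is a diffeomorphism from $\R^N_{>0}$ onto all of
$\R^N$, and \eqref{flow-r} becomes
\begin{equation}\label{flow-w}
\frac{dw_i}{dt}=-\mu_i(w)K_i(w),\qquad \mu_i=\frac{\cosh r_i}{A_i}>0.
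\end{equation}
We write $\|w\|=\max_i|w_i|$ and $\one=(1,\dots,1)$. By Peano's theorem,
\eqref{flow-w} has a solution for every initial value. It is unique if $A$ is
locally Lipschitz, but we do not need this: our statements apply to every
solution, continued to a maximal interval $[0,\tau)$.

The necessary condition for convergence is immediate, as in \cite{GX}.

\begin{proposition}\label{necessary}
The limit of a convergent solution of the $A$-flow is a zero curvature metric.
\end{proposition}

\begin{proof}
If $w(t)\to w^*$, then $w_i'(t)\to-\mu_i(w^*)K_i(w^*)$. This limit must be
zero, since $w_i(t)$ is bounded.
\end{proof}

\section{Convergence in the presence of a zero curvature metric}
\label{sec-conv}

We begin with two lemmas. The first says that an inner angle depends on the
three radii only through two numbers, and does so monotonically. For an edge
$ij$, directed from $i$ to $j$, put
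\begin{equation}\label{def-p}
p_{ij}=\sinh r_i\coth r_j+\cosh r_i\cos\Phi_{ij}>0.
\end{equation}
This expression is known from the four-part cotangent formula for two
intersecting circles (compare the spherical version in \cite[Lemma 2.1]{LHQS}).

\begin{lemma}\label{angle}
For a face $\{i,j,k\}$, let $a=\sin\Phi_{ij}$, $b=\sin\Phi_{ik}$ and
$\gamma=\cos\Phi_{jk}+\cos\Phi_{ij}\cos\Phi_{ik}$. Then
\begin{equation}\label{formula}
\cos\theta_i^{jk}=f(p_{ij},p_{ik}),\qquad
f(p,q)=\frac{pq-\gamma}{\sqrt{(p^2+a^2)(q^2+b^2)}}.
\end{equation}
For $p,q>0$, the derivatives $f_p$ and $f_q$ are nonnegative and not both zero.
\end{lemma}

\begin{proof}
By \eqref{length},
$\cosh l_{ij}/\sinh r_j=\cosh r_i\coth r_j+\sinh r_i\cos\Phi_{ij}$.
Expanding the products and using $\cosh^2r_i-\sinh^2r_i=1$, we find
\[
\frac{\cosh l_{ij}\cosh l_{ik}}{\sinh r_j\sinh r_k}-p_{ij}p_{ik}
=\coth r_j\coth r_k-\cos\Phi_{ij}\cos\Phi_{ik}.
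\]
This algebraic identity also holds with $k=j$. After clearing denominators,
the two cases read
\begin{align*}
\cosh l_{ij}\cosh l_{ik}-\cosh l_{jk}
  &=\sinh r_j\sinh r_k\,(p_{ij}p_{ik}-\gamma),\\
\sinh^2l_{ij}&=\sinh^2r_j\,(p_{ij}^2+a^2),
\end{align*}
and likewise $\sinh^2l_{ik}=\sinh^2r_k\,(p_{ik}^2+b^2)$. Thus \eqref{formula}
is the cosine law
\[
\cos\theta_i^{jk}
=\frac{\cosh l_{ij}\cosh l_{ik}-\cosh l_{jk}}{\sinh l_{ij}\sinh l_{ik}}.
\]
Finally,
\[
f_p=\frac{a^2q+\gamma p}{(p^2+a^2)^{3/2}(q^2+b^2)^{1/2}},\qquad
f_q=\frac{b^2p+\gamma q}{(p^2+a^2)^{1/2}(q^2+b^2)^{3/2}}.
\]
These are nonnegative because $\gamma\ge0$. They cannot both vanish, because
$a=b=0$ forces $\gamma\ge1$.
\end{proof}

\begin{lemma}\label{monotone}
For every vertex $i$, the function $K_i$ of $w\in\R^N$ satisfies:
\begin{enumerate}
\item[(a)] $K_i$ is nonincreasing in $w_j$ for each $j\ne i$;
\item[(b)] $D_i(w):=\frac{d}{ds}\big|_{s=0}K_i(w+s\one)>0$;
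\item[(c)] $K_i\to2\pi$ as $w_i\to+\infty$, uniformly in the other coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates $w$, \eqref{def-p} is
\[
p_{ij}=\sqrt{e^{2w_i}+e^{2(w_i-w_j)}}+\cos\Phi_{ij}\sqrt{1+e^{2w_i}}.
\]
This decreases in $w_j$. It has positive derivative in the direction $\one$,
along which $w_i-w_j$ is constant. By Lemma \ref{angle}, each
$\cos\theta_i^{jk}$ is therefore nonincreasing in $w_j$ and $w_k$ and has
positive derivative in the direction $\one$. The same is then true of
$-\theta_i^{jk}$, and summing over the faces at $i$ gives (a) and (b). For
(c), note that $p_{ij},p_{ik}>e^{w_i}$ and that $f(p,q)\to1$ as
$p,q\to+\infty$.
\end{proof}

Part (c), which goes back to \cite[Lemma 3.5]{CL}, is needed only in Section
\ref{sec-neg}.

\begin{theorem}\label{convergence}
Let $r^*$ be a zero curvature metric. For any area element and any initial
metric, every solution of the $A$-flow exists for all $t\ge0$, and there are
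constants $M,\lambda>0$ such that
\[
|r_i(t)-r_i^*|\le Me^{-\lambda t}\qquad(i\in V,\ t\ge0).
\]
In particular, $r^*$ is the only zero curvature metric.
\end{theorem}

\begin{proof}
Let $w^*$ correspond to $r^*$, and choose $M>\|w(0)-w^*\|$. On the compact
cube $Q=\{w:\|w-w^*\|\le M\}$ we have $\mu_i\ge m$ and $D_i\ge c$ for all $i$,
with constants $m,c>0$. Fix $0<\lambda<mc$ and put
$\delta(t)=Me^{-\lambda t}$. We claim that
\begin{equation}\label{cube}
\|w(t)-w^*\|<\delta(t)\qquad\text{for all }t\in[0,\tau).
\end{equation}

Suppose not, and let $t_0>0$ be the first time of equality. At that time
$w\in Q$, $|w_j-w_j^*|\le\delta$ for all $j$, and
$\sigma(w_i-w_i^*)=\delta$ for some vertex $i$ and some sign $\sigma=\pm1$.
Apply Lemma \ref{monotone}(a), and then integrate $D_i\ge c$ along the
diagonal of $Q$, starting from $K_i(w^*)=0$. This gives
\begin{align*}
K_i(w)&\ge K_i(w^*+\delta\one)\ge c\delta &&\text{if }\sigma=1,\\
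K_i(w)&\le K_i(w^*-\delta\one)\le-c\delta &&\text{if }\sigma=-1.
\end{align*}
In both cases the function $h=\sigma(w_i-w_i^*)-\delta$ satisfies
\[
h'(t_0)=-\sigma\mu_iK_i+\lambda\delta\le(\lambda-mc)\,\delta<0.
\]
But $h<0$ on $[0,t_0)$ and $h(t_0)=0$, so $h'(t_0)\ge0$. This contradiction
proves \eqref{cube}.

The solution thus stays in $Q$, and hence $\tau=+\infty$. Since
$0<dr_i/dw_i=\tanh r_i<1$, the estimate for $r$ follows from \eqref{cube}.
Any zero curvature metric is a constant solution, so it equals $r^*$.
\end{proof}

The curvatures $K_i$ and $R_i$ are also $O(e^{-\lambda t})$ along the flow,
because $K_i$ is Lipschitz and $1/A_i$ is bounded on $Q$.

\section{Convergence from metrics of nonpositive curvature}\label{sec-neg}

Here the zero curvature metric can be found without the flow, by Perron's
method.

\begin{theorem}\label{nonpositive}
Suppose that a metric $r^0$ satisfies $R_i\le0$, or equivalently $K_i\le0$, at
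every vertex. Then a zero curvature metric exists. Every solution of the
$A$-flow, and in particular any solution starting at $r^0$, exists for all
time and converges to it exponentially fast.
\end{theorem}

\begin{proof}
Let $w^0$ correspond to $r^0$. The set
\[
S=\{w\in\R^N:\ w_i\ge w_i^0\text{ and }K_i(w)\le0\text{ for all }i\}
\]
is closed and contains $w^0$. It is bounded by Lemma \ref{monotone}(c). Let
$w^*$ maximize $\sum_iw_i$ on $S$. If $K_i(w^*)<0$ for some $i$, increase
$w_i^*$ slightly. Then $K_i$ stays negative by continuity, and no other $K_j$
increases, by Lemma \ref{monotone}(a). The new point lies in $S$ and has a
larger sum, which is impossible. So $K(w^*)=0$, and Theorem \ref{convergence}
applies.
\end{proof}

\section{The convergence criterion for general area elements}\label{sec-area}

We can now state the theorem of Ge and Xu in full.

\begin{theorem}\label{main}
For any $(X,T,\Phi)$ and any area element $A$, and in particular for the flow
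\eqref{flow-g}, the following are equivalent:
\begin{enumerate}
\item[(1)] some solution of the $A$-flow converges;
\item[(2)] there is a zero curvature metric;
\item[(3)] there is a metric with $R_i\le0$ for all $i$;
\item[(4)] there is exactly one zero curvature metric, and every solution of
the $A$-flow exists for all $t\ge0$ and converges to it exponentially fast.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{necessary} gives (1)$\Rightarrow$(2), Theorem
\ref{convergence} gives (2)$\Rightarrow$(4), and Theorem \ref{nonpositive}
gives (3)$\Rightarrow$(2). The implications (4)$\Rightarrow$(1) and
(2)$\Rightarrow$(3) are trivial.
\end{proof}

\begin{remark}
In \cite{GX} the $A_i$ are positive functions whose regularity is left
implicit; the proof there solves the flow and linearizes it at $r^*$. We have
assumed continuity, and some such assumption is necessary. Indeed, let
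$A_i=\|w-w^*\|^{-1}$ for $w\ne w^*$ and $A_i(w^*)=1$. Then
$\|w'\|\le C\|w-w^*\|^2$ near $w^*$. Along a solution with $w(0)\ne w^*$, the
quantity $\|w-w^*\|^{-1}$ therefore grows at most linearly, which rules out
exponential convergence.
\end{remark}

\end{document}
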